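# A Direct Route from Morse-Smale to All Knots and Links

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ghrist and Young showed that one codimension-one bifurcation can turn a Morse-Smale flow into a Smale flow with closed orbits of every knot and link type. We give a short proof which uses neither templates nor Shil'nikov's theorem, and which does not assume that a flow with all link types exists. The closed orbits representing a given link are found by solving a linear system. Before the bifurcation there are no closed orbits at all.

Our purpose is to give an elementary proof of the following result.

**Main Theorem (Ghrist and Young [13]):** *There is a family of vector fields $X_\lambda$ on $S^3$, or on $\mathbb R^3$, with a codimension-one bifurcation at $\lambda=0$, such that $X_\lambda$ is Morse-Smale for $\lambda<0$, while for $\lambda>0$ it is Smale and every knot and link type occurs among its closed orbits.*

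We prove the strong form given in [13, Theorem 5.1]: the conclusion holds for every family crossing a certain open piece of the saddle-node hypersurface transversally. Here a field is *Smale* if its chain-recurrent set is hyperbolic and at most one-dimensional, and all stable and unstable manifolds meet transversally. It is *Morse-Smale* if, in addition, that set consists of finitely many orbits.

The proof in [13] rests on Shil'nikov's theorem on a saddle-node with several homoclinic orbits [14], the hyperbolicity of the resulting invariant set, the Template Theorem of Birman and Williams [3], and Ghrist's theory of universal templates [11]. A study of "pleated" invariant manifolds connects these. We keep Shil'nikov's bifurcation and, as in [13], place it in a solid torus, but we need none of those results. Two observations replace them. First, every link is the closure of a permutation braid multiplied by concentric twists, and two opposite spirals produce all such braids. Second, on the relevant invariant set the angle of the solid torus is monotone, and no orbit can pass the angle of a zero.

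Several ideas come from earlier work. Loops of opposite crossing sign drive Ghrist's theorem [11], and Ghrist and Holmes [12] obtain all links from spiralling near Shil'nikov connections; see also Collins [5] for homoclinic tangles forcing all links. Trading turns of a spiral for nested twists goes back to [3] and to Birman and Kofman [2]. Cancelling a spiral against its mirror image recalls Wilson's plug [16], and following an arbitrary isotopy by a long saddle flow recalls Smale [15]. The closest relative of our Lemma 3.2 is the theorem of de Paiva, Hui and Rodríguez Migueles [7] that every link is a generalised T-link. They deduce it from Ghrist's theorem, whereas we start from braids.

## 1 Introduction

We collect the textbook facts to be used. Links are tame and are taken up to isotopy. The flow of a vector field is written $\phi^t$.

**Theorem 1.1 (Alexander [1])** *Every link is the closure of a braid.*

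**Definition 1.2** A compact invariant set, possibly containing zeros, is *partially hyperbolic* if it has a continuous invariant splitting into lines $E^s\oplus E^c\oplus E^u$ such that, for some $\tau>0$ and at every point, $D\phi^\tau$ contracts $E^s$, expands $E^u$, and scales $E^c$ by a factor strictly between the other two.

The cone criterion, applied to $\phi^\tau$, shows that this is an open property.

**Theorem 1.3 ([4, Appendix B])** *Let $\Gamma$ be partially hyperbolic for $X$. If $Y$ is sufficiently $C^1$-close to $X$, every compact $Y$-invariant set in a sufficiently small neighbourhood of $\Gamma$ is partially hyperbolic, with a splitting as close as desired to that of $\Gamma$.*

**Theorem 1.4 (Stability of hyperbolic sets [8, Chapter 5])** *Let $\Lambda$ be a hyperbolic set of $Y$ without zeros which is the maximal invariant set in a compact neighbourhood $W$ of itself. For $Y'$ $C^1$-close to $Y$ there is an orbit-preserving homeomorphism from $\Lambda$ onto the maximal invariant set of $Y'$ in $W$. It depends continuously on $Y'$ and is the identity for $Y'=Y$.*

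We also use two facts about flows on compact spaces [6]. The flow restricted to the chain-recurrent set is chain-recurrent. If there are finitely many zeros, and a continuous function strictly decreases along all other orbits, then only the zeros are chain-recurrent. Finally, a hyperbolic chain-recurrent set is a finite union of basic sets [9], so our definition of a Smale field implies the one in [13].

## 2 A Shil'nikov Saddle-node on the Sphere

### 2.1 The family

Regard $S^3$ as the space of rays in $\mathbb R^2\times\mathbb C$. The linear flow $(e^tu_1,e^{-t}u_2,\zeta)$ induces a vector field $S$ on $S^3$, with two hyperbolic sinks $(\pm1,0,0)$ and two hyperbolic sources $(0,\pm1,0)$. The rest of the circle $\zeta=0$ flows from the sources to the sinks. Off this circle use the coordinates
$$x=u_1/|\zeta|,\qquad y=u_2/|\zeta|,\qquad \theta=\arg\zeta,$$
in which $S=x\partial_x-y\partial_y$. We call the planes $\theta=\text{const}$ *pages*.

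Choose a smooth, compactly supported isotopy $G_t$ of $\mathbb R^2$, $0\le t\le1$, starting at the identity, with two properties.

**G1** $G_t$ is the identity near $(0,0)$, translation by $t(-2,-3)$ near $(2,0)$, and translation by $t(-3,2)$ near $(3,0)$.

**G2** The image of the $x$-axis under $G_1$ is transverse to the $y$-axis.

The three moving points never collide, so **G1** is obtained by cutting off constant vector fields. Transversality then holds near these points and outside a compact set. Precomposing with a small generic isotopy supported away from the three points gives **G2**.

Fix an arc $I=[\theta_-,\theta_+]\subset(0,2\pi)$ and a smooth nondecreasing function $t(\theta)$ on $I$, equal to $0$ near $\theta_-$ and to $1$ near $\theta_+$. Let $w$ be the field tangent to the pages, and zero for $\theta\notin I$, for which the curves $(G_{t(\theta)}(z),\theta)$ are orbits of $\partial_\theta+w$.

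Let $Q=[-R,R]^2$, $R>4$, contain the support of the isotopy in its interior. Take a smooth compactly supported function $\chi(x,y)\in[0,1]$ equal to $1$ on $Q$. Take a smooth function $\psi(\theta)\ge0$ which vanishes exactly on $I$ and equals $1$ near $0$. Set
$$X_\lambda=(1-\chi)S+\chi\,\big[\psi S+(\lambda+1-\cos\theta)(\partial_\theta+w)\big].\tag{1}$$
This equals $S$ near the circle $\zeta=0$, so it is smooth on $S^3$. Over $Q$, an orbit follows the isotopy while $\theta\in I$, and follows the linear saddle otherwise.

### 2.2 Local structure

Near $p=(0,0,0)$ the equations are
$$\dot x=x,\qquad \dot y=-y,\qquad\dot\theta=\lambda+1-\cos\theta .\tag{2}$$
From now on $Y$ denotes a field in a $C^2$-neighbourhood $\mathcal U$ of $X_0$, which we shall shrink finitely many times.

By the implicit function theorem, in a fixed small box about $p$ the first two components of $Y$ vanish exactly on a curve parametrised by $\theta$. Along it the third component is a function $h_Y(\theta)$ which is $C^2$-close to $1-\cos\theta$. Thus $h_Y$ is strictly convex, and its minimum
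$$\mu(Y)=\min h_Y$$
is nondegenerate and depends $C^1$ on $Y$. Since $\mu(X_\lambda)=\lambda$, we may assume that $\mu$ has no critical points in $\mathcal U$.

At a zero in the box, $DY$ has eigenvalues near $1$ and $-1$. Its determinant is $h_Y'$ times a number near $-1$, so the third eigenvalue has the sign of $h'_Y$. There are therefore three cases:

- If $\mu(Y)>0$, the box contains no zero.
- If $\mu(Y)=0$, it contains one zero, a quadratic saddle-node.
- If $\mu(Y)<0$, it contains two hyperbolic zeros $p_-$ and $p_+$, on different pages, whose third eigenvalues are negative and positive respectively.

### 2.3 Global structure

The two sinks and two sources persist for $Y$. Let $\Lambda(Y)$ be the compact invariant set of points which neither tend to one of these sinks in forward time nor to one of these sources in backward time. Put $\Gamma=\Lambda(X_0)$.

**Lemma 2.1** *The set $\Gamma$ consists of $p$ and finitely many homoclinic orbits, along each of which $\theta$ increases from $0$ to $2\pi$. Any neighbourhood of $\Gamma$ contains $\Lambda(Y)$ for all $Y$ close enough to $X_0$.*

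*Proof:* For $(x,y)\notin Q$, the field $X_0$ has $\dot x=\beta x$ and $\dot y=-\beta y$, where $\beta=1-\chi+\chi\psi\ge0$. So once $|x|>R$, the quantity $|x|$ never decreases and $|y|$ never increases. If $|x|$ stayed bounded, the $\omega$-limit set would be a compact invariant subset of $\{\beta=0\}$. This is impossible, since there $\theta\in I$ and $\dot\theta>0$. Hence the orbit tends to a sink. In the same way, a point with $|y|>R$ comes from a source.

Thus $\Gamma$ lies over $Q$, where $\dot\theta=1-\cos\theta$. The only orbit in the page $\theta=0$ which stays over $Q$ is $p$. Any other orbit of $\Gamma$ crosses $I$ once, and follows the linear saddle for an infinite time before and after. It must therefore enter $I$ on the $x$-axis and leave on the $y$-axis. Such orbits are homoclinic to $p$, and by **G2** there are finitely many.

The complement of an open neighbourhood of $\Gamma$ is compact. Each of its points reaches a trapping ball about a sink in forward time, or about a source in backward time. This condition is open in the point and the field, which proves the last assertion. □

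**Lemma 2.2** *The set $\Lambda(Y)$ is partially hyperbolic, and $Y$ lies in $E^c$ along it. On $\Lambda(Y)$, the derivative $\dot\theta$ vanishes only at zeros of $Y$.*

*Proof:* At $p$ let $E^u,E^c,E^s$ be spanned by $\partial_x,\partial_\theta,\partial_y$. On a homoclinic orbit let $E^c$ be spanned by $X_0$. Let $E^u$ be spanned by $\partial_x$ before the orbit crosses $I$, let $E^s$ be spanned by $\partial_y$ afterwards, and extend both by the flow. These two lines are tangent to the pages and are distinct by **G2**, while $E^c$ is transverse to the pages.

This splitting is continuous at $p$. Indeed, after the crossing $E^u$ is not vertical, so the linear saddle turns it towards $\partial_x$. The same argument applies to $E^s$ in backward time. At both ends of the orbit, $x$ and $y$ decay exponentially while $\dot\theta$ decays like $t^{-2}$. So the orbit is tangent to the $\theta$-axis at $p$, and $E^c$ tends to the line of $\partial_\theta$.

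The growth rates at $p$ are $1,0,-1$, and the orbits of $\Gamma$ spend a bounded time outside any neighbourhood of $p$. Hence $\Gamma$ is partially hyperbolic. By Lemma 2.1 and Theorem 1.3 so is $\Lambda(Y)$, with $E^c$ still transverse to the pages.

For $z\in\Lambda(Y)$, the vector $D\phi^t\,Y(z)=Y(\phi^tz)$ is bounded for all $t\in\mathbb R$. It therefore has no component in $E^u$ or $E^s$. So $Y(z)\in E^c$, and the last assertion follows. □

**Lemma 2.3** *If $q\in\Lambda(Y)$ is a zero of $Y$, then the page through $q$ meets $\Lambda(Y)$ only at $q$.*

*Proof:* Use the maximum norm in the coordinates $(x,y,\theta)$. Call the four faces of a cube on which $x$ or $y$ is constant its *sides*. Since $\Gamma$ is tangent to the $\theta$-axis at $p$, it misses the sides of the cube of small radius $\delta$ about $p$. It also meets the page $\theta=0$ only at $p$.

As $Y\to X_0$ we have $q\to p$. By (2) and Lemma 2.1, we may therefore assume the following of the cube of radius $\delta$ about $q$: its sides miss $\Lambda(Y)$; it contains every point of $\Lambda(Y)$ on the page of $q$; and $\|DY-\operatorname{diag}(1,-1,0)\|\le\frac14$ throughout it.

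Suppose $z\ne q$ is a point of $\Lambda(Y)$ on that page, and write $v=(v_1,v_2,v_3)=\phi^tz-q$. Within the cube,
$$\|\dot v-(v_1,-v_2,0)\|\le\tfrac14\|v\|.$$
Initially $v_3=0$, so $\|v\|$ equals $|v_1|$ or $|v_2|$. Whenever $\|v\|=|v_1|$, the quantity $|v_1|$ grows at rate at least $\frac34\|v\|$, while $|v_2|$ and $|v_3|$ grow at rate at most $\frac14\|v\|$. So this equality persists and the orbit reaches a side, a contradiction. If initially $\|v\|=|v_2|$, argue in backward time. □

## 3 Twists and Permutations

Let braids on $N$ strands be based at $1,\dots,N\in\mathbb C$, with the usual generators $\sigma_i$.

**Definition 3.1** For $k\in\mathbb Z^N$, the *concentric twist* $T(k)$ is the pure braid in which the point $j$ travels $k_j$ times round the circle of radius $j$ about $0$. For a permutation $\rho$, the *permutation braid* $P^+_\rho$ joins each $j$ to $\rho(j)$, with all crossings positive and no two strands crossing twice. Its mirror image is $P^-_\rho$.

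The circles are disjoint, so the timing of the turns is irrelevant and $T(k)T(k')=T(k+k')$. The mirror image of $T(k)$ is $T(-k)$. If $k$ consists of $s$ ones followed by zeros, then $T(k)$ is the full twist on the first $s$ strands.

**Lemma 3.2** *For either choice of sign, every link is the closure of a braid $T(k)P_\rho^\pm$.*

*Proof:* By taking mirror images, it is enough to treat $P^+_\rho$. Write the link as a closed braid on $s\ge2$ strands. We begin with a familiar device of Garside [10]. The full twist $\Delta^2=(\sigma_1\cdots\sigma_{s-1})^s$ is central, so it equals every cyclic rotation of this word, and each $\Delta^2\sigma_i^{-1}$ is a positive word. Our braid can thus be written as
$$\Delta^{2e}\sigma_{i_1}\cdots\sigma_{i_\ell},\qquad e\in\mathbb Z,\quad \ell\ge1 .$$

The closure of the $\ell$-strand braid $\sigma_{\ell-1}\cdots\sigma_1$ is an unknot making $\ell$ circuits. Replace it by a flat ribbon of $s$ parallel strands, and insert the single crossing $\sigma_{i_r}$ into the ribbon during its $r$-th circuit. The result is a positive braid on $s\ell$ strands in which no two strands cross twice. So it is some $P_\rho^+$.

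Uncoiling the ribbon shows that its closure is that of $\Delta^{2g}\sigma_{i_1}\cdots\sigma_{i_\ell}$ for some integer $g$. Adding $e-g$ full twists to the ribbon gives the required link. We may add them on the first $s$ strands, at the top of $P^+_\rho$, where they form a concentric twist. □

## 4 A Universal Flow

Let $\lambda>0$. An orbit of $X_\lambda$ staying over $Q$ crosses $I$ by the map $G_1$. It crosses the complementary arc by
$$H(x,y)=(x/\kappa,\ \kappa y),\qquad \kappa=\exp\Big(-\int_0^{2\pi}\frac{\psi\,d\theta}{\lambda+1-\cos\theta}\Big),$$
and $\kappa\to0$ as $\lambda\searrow0$. Fix $\lambda$ so small that $\kappa<1/100$ and **G1** holds within $4\kappa$ of the three points, in the maximum norm.

The circle $x=y=0$ is now a saddle orbit. We use orbits which spiral past it alternately in $y>0$ and in $y<0$, and show that the two spirals give concentric twists of opposite signs.

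Stereographic projection from a sink takes the pages to the half-planes about an axis, by the same map for each $\theta$. So in computing link types we may place $(x,y,\theta)$ at $(e^{x+i\theta},y)\in\mathbb C\times\mathbb R$, at worst reflecting all links. Let $K$ be the solid cylinder $\{x\le1,\ |y|\le1\}$, including its piece of the axis.

**Definition 4.1** Let $m,n\in\mathbb Z^N$ and let $\rho$ be a permutation of $1,\dots,N$. A *coil of type $(m,n,\rho)$* is built on points $A_j,B_j,C_j,D_j$ of the half-plane $x>0$, $1\le j\le N$, such that:

1. They lie within $4\kappa$ of $(0,2)$, $(2,0)$, $(0,-3)$, $(3,0)$ respectively.
2. The product $xy$ agrees at $A_j$ and $B_j$, and agrees at $C_j$ and $D_j$. In both cases its absolute value strictly increases with $j$.
3. The $x$-coordinates of $A_j$ and of $C_j$ strictly increase with $j$. Those of $D_{\rho^{-1}(j)}$ and of $B_j$ do not decrease.

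The coil is the union of the following arcs.

- *Jumps* $B_j\to C_j$ and $D_j\to A_{\rho(j)}$. The jump from $z$ to $z'$ is the curve $\big((1-t(\theta))z+t(\theta)z',\ \theta\big)$, $\theta\in I$.
- *Spirals* $A_j\to B_j$ and $C_j\to D_j$. A spiral is a simple arc from the page $\theta_+$ to the page $\theta_-$, lying over the arc of the hyperbola $xy=\text{const}$ between its ends. It lies in $K$ whenever $\theta$ is interior to $I$. Its total angle is $2\pi m_j-|I|$ for $A_j\to B_j$, and $2\pi n_j-|I|$ for $C_j\to D_j$.

**Lemma 4.2** *A coil is a link, and coils of the same type are isotopic.*

*Proof:* Different spirals lie over different hyperbolas, by condition 2. At parameter $t$, the two families of jumps are within $4\kappa$ of $(2-2t,-3t)$ and $(3-3t,2t)$ respectively. So the families miss each other and miss $K$, and a jump meets a spiral only at a shared endpoint. Two jumps of one family start at different points, and by condition 3 have different $x$-coordinates for $t>0$. Thus a coil is embedded.

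Conditions 1–3 are convex in the coordinates $(\log x,\log|y|)$. So any choice of the points can be moved to any other, carrying the arcs along. With the points fixed, each spiral is free to move in its own annulus, namely (arc of hyperbola) $\times$ (circle) with a notch over $I$ cut from each end. It joins the two boundary components, so its total angle determines it up to isotopy. □

**Lemma 4.3** *If $m_1>\dots>m_N\ge1$ and $n_1>\dots>n_N\ge1$, then for every $\rho$ some union of closed orbits of $X_\lambda$ is a coil of type $(m,n,\rho)$.*

*Proof:* Consider the linear system
$$\begin{aligned}a_j&=\kappa^{m_j}(2+c_j),&\qquad b_j&=\kappa^{m_j}(2-d_{\rho^{-1}(j)}),\\ c_j&=\kappa^{n_j}(3+a_{\rho(j)}),& d_j&=\kappa^{n_j}(3-b_j).\end{aligned}$$
The right sides define a contraction of $[0,1]^{4N}$, so there is a solution in that cube. Each bracket lies in $[1,4]$. Hence each of the four sequences lies in $(0,4\kappa]$ and strictly increases with $j$. Put
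$$A_j=(a_j,\,2-d_{\rho^{-1}(j)}),\quad B_j=(2+c_j,\,b_j),\quad C_j=(c_j,\,b_j-3),\quad D_j=(3+a_{\rho(j)},\,-d_j).$$
By the system and **G1**,
$$H^{m_j}A_j=B_j,\qquad G_1B_j=C_j,\qquad H^{n_j}C_j=D_j,\qquad G_1D_j=A_{\rho(j)} .$$
Conditions 1 and 3 are clear. Condition 2 holds because $H$ preserves $xy$, and $|xy|$ is $\kappa^{m_j}$ or $\kappa^{n_j}$ times a number in $[1,16]$.

The intermediate points $H^iA_j$, $0<i<m_j$, and $H^iC_j$, $0<i<n_j$, are within $4\kappa$ of the origin. There $G_t$ is the identity, so the orbit crosses $I$ inside $K$ with $(x,y)$ unchanged. The orbits through the points $(A_j,\theta_+)$ therefore close up and form a coil. □

**Lemma 4.4** *A coil of type $(m,n,\rho)$ is isotopic to the closure of*
$$T\big(\varepsilon(m-n)+(f,\dots,f)\big)\,P^\pm_\rho ,$$
*where $\varepsilon\in\{1,-1\}$, the integer $f$ and the sign $\pm$ do not depend on the type.*

*Proof:* By Lemma 4.2 we may choose the coil. With $r_j=j\kappa/N$, take
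$$A_j=(r_j,2),\qquad B_j=(2,r_j),\qquad C_j=(r_j,-3),\qquad D_j=(3,-r_j).$$
Each spiral stays in the page $\theta_+$ until $|y|=1$. It makes its $m_j$ or $n_j$ full turns while $|y|$ falls to $\frac23$. It then moves back across $I$, linearly in $y$, while $|y|$ falls to $\frac13$, and afterwards stays in the page $\theta_-$.

First let $m=n=0$ and $\rho=\mathrm{id}$. Replacing $r_j$ by an arbitrary $r\in(0,\kappa]$ gives a continuous family of simple closed curves. They are disjoint, as in Lemma 4.2, so they sweep out an annulus. Each is unknotted, because the height $y$ falls monotonically from $2$ to $-3$ and then rises monotonically back. Let $f$ be the linking number of two of them. This coil consists of $N$ parallel curves on an unknotted annulus, so it is the closure of $T(f,\dots,f)$.

The general coil differs from this one only in three disjoint boxes, each crossed by the annulus in a single strip.

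Two of the boxes are $K\cap\{\frac23\le\pm y\le1\}$. In each, the strands turn on concentric circles whose radii increase with $j$, so they form a concentric twist. The reflection $y\mapsto-y$ exchanges the boxes, respecting both the direction of travel and the direction of turning. So the braids inserted in the annulus are $T(\varepsilon m)$ and $T(-\varepsilon n)$ for a fixed sign $\varepsilon$.

The third box is a tube about the jumps $D_j\to A_{\rho(j)}$. Relative to the moving centre $(3-3t,2t)$, strand $j$ is at
$$\big(t\,r_{\rho(j)},\ -(1-t)\,r_j\big).$$
Project to the difference of these coordinates, which is $(1-t)r_j+t\,r_{\rho(j)}$, keeping $t$. The strip of the annulus projects one-to-one. Two strands cross at most once, and at a crossing the strand with smaller $j$ has the larger $y$. So all crossings have one fixed sign, and the inserted braid is $P^\pm_\rho$.

Multiplying the three braids in order along the annulus gives the formula. □

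**Theorem 4.5** *For all small $\lambda>0$, every link is isotopic to a union of closed orbits of $X_\lambda$.*

*Proof:* Write the link as the closure of $T(k)P_\rho^\pm$ by Lemma 3.2, with the sign from Lemma 4.4. Put $n_j=(N+1-j)M$ and $m_j=n_j+\varepsilon(k_j-f)$. For a large integer $M$, both sequences are positive and strictly decreasing. Now apply Lemmas 4.3 and 4.4. □

## 5 From Morse-Smale to a Universal Flow

It remains to describe all the fields on either side of the hypersurface $\mu=0$.

**Theorem 5.1** *For a suitable $C^2$-neighbourhood $\mathcal U$ of $X_0$, the set $\{\mu=0\}$ is a codimension-one submanifold of $\mathcal U$ consisting of fields with a saddle-node. Moreover, for $Y\in\mathcal U$:*

*(a) if $\mu(Y)<0$, then $Y$ is Morse-Smale, with six zeros and no closed orbits;*

*(b) if $\mu(Y)>0$, then $Y$ is Smale, and every link is isotopic to a union of its closed orbits.*

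*Proof:* The first assertion was proved in §2.2. Since $\mu$ is a submersion, we may shrink $\mathcal U$ a last time so that $\{\mu>0\}$ is connected.

Only $\Lambda(Y)$ needs to be examined. Outside it, the only chain-recurrent points are the two sinks and the two sources. Also, every point outside it lies on the stable manifold of a sink or the unstable manifold of a source. These are open, so transversality there is automatic.

(a) The zeros in $\Lambda(Y)$ are $p_-$ and $p_+$. Along any other orbit of $\Lambda(Y)$, the angle $\theta$ is strictly monotone by Lemma 2.2. By Lemma 2.3 it stays in one of the two open arcs between $\theta(p_-)$ and $\theta(p_+)$. Each limit set of the orbit thus lies in a single page, and so is a zero by Lemma 2.2. The two limiting angles differ, so the orbit joins the two zeros.

The forward limit cannot be $p_+$, since $Y\in E^c$ tends to zero along the orbit, whereas $E^c$ is expanded near $p_+$. Hence every such orbit runs from $p_+$ to $p_-$. A continuous function of $\theta$ which strictly decreases along both arcs from $\theta(p_+)$ to $\theta(p_-)$ then strictly decreases along all these orbits. So the only chain-recurrent points in $\Lambda(Y)$ are $p_\pm$.

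Along a connecting orbit, vectors in $E^s\oplus E^c$ decay in forward time, so this is the tangent plane of $W^s(p_-)$. Likewise $E^c\oplus E^u$ is the tangent plane of $W^u(p_+)$. These planes are transverse, and $Y$ is Morse-Smale.

(b) Now $\Lambda(Y)$ contains no zeros, so $Y$ spans $E^c$ and $\Lambda(Y)$ is hyperbolic. At its points the stable and unstable manifolds are tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, and hence are transverse.

Every orbit outside $\Lambda(Y)$ tends to a sink or comes from a source. So $\Lambda(Y)$ is the maximal invariant set in a fixed compact neighbourhood of $\Gamma$ avoiding those four points, and Theorem 1.4 applies. Along a short path of fields it moves the closed orbits continuously and keeps them distinct, so it moves each finite union of them by an isotopy. Thus the homeomorphism type of $\Lambda(Y)$, and the set of link types it carries, are locally constant on $\{\mu>0\}$. By connectedness they are the same as for $X_\lambda$ with $\lambda>0$ arbitrarily small. Theorem 4.5 therefore gives all links.

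Finally we check that $\Lambda(X_\lambda)$ is one-dimensional. In the page $\theta_-$, surround the points of $\Gamma$ by disjoint closed discs on which the first component of $G_1$ has nonzero $x$-derivative. This is possible by **G2**. For small $\lambda$ the discs contain the cross-section $\Sigma=\Lambda(X_\lambda)\cap\{\theta=\theta_-\}$, whose return map is $HG_1$.

Suppose two points of $\Sigma$ visit the same disc at every time $i\in\mathbb Z$. Let $(\xi_i,\eta_i)$ be the difference of their $i$-th iterates, and let $M$ be the supremum of all $|\xi_i|$ and $|\eta_i|$. The mean value theorem gives
$$|\eta_{i+1}|\le C\kappa M,\qquad |\xi_i|\le C\big(\kappa|\xi_{i+1}|+|\eta_i|\big),$$
with $C$ independent of $\lambda$. For small $\kappa$ this forces $M=0$. So itineraries embed $\Sigma$ in a Cantor set, and its suspension $\Lambda(X_\lambda)$ is one-dimensional. □

*Proof of the Main Theorem:* Since $\mu(X_\lambda)=\lambda$, the family (1), on a small interval about $\lambda=0$, has the required properties on $S^3$. So does every family crossing $\{\mu=0\}$ transversally at any point, when parametrised in the direction of increasing $\mu$. Deleting one source gives the same bifurcation on $\mathbb R^3$. □

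**Remark 5.2** Condition **G1** was used only to find the links, and **G2** only to control the dynamics. In particular, the additional homoclinic orbits created by extending the three translations to an isotopy never had to be counted or located.

## References

[1] J. W. Alexander, A lemma on systems of knotted curves, *Proc. Nat. Acad. Sci. USA* 9 (1923), 93–95.

[2] J. Birman and I. Kofman, A new twist on Lorenz links, *J. Topology* 2 (2009), 227–248.

[3] J. Birman and R. F. Williams, Knotted periodic orbits in dynamical systems I, *Topology* 22 (1983), 47–82; II, *Contemp. Math.* 20 (1983), 1–60.

[4] C. Bonatti, L. Díaz and M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.

[5] P. Collins, Universal trellises, *J. Knot Theory Ramifications* 16 (2007), no. 4.

[6] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.

[7] T. de Paiva, C. O. Y. Hui and J. A. Rodríguez Migueles, Generalised T-links represent all links in the 3-sphere, arXiv:2410.04391.

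[8] T. Fisher and B. Hasselblatt, *Hyperbolic Flows*, European Math. Soc., 2019.

[9] J. Franke and J. Selgrade, Hyperbolicity and chain recurrence, *J. Differential Equations* 26 (1977), 27–36.

[10] F. A. Garside, The braid group and other groups, *Quart. J. Math. Oxford* 20 (1969), 235–254.

[11] R. Ghrist, Branched two-manifolds supporting all links, *Topology* 36 (1997), 423–448.

[12] R. Ghrist and P. Holmes, An ODE whose solutions contain all knots and links, *Internat. J. Bifur. Chaos* 6 (1996), 779–800.

[13] R. Ghrist and T. Young, From Morse-Smale to all knots and links, *Nonlinearity* 11 (1998); arXiv:math/9708208.

[14] L. P. Shil'nikov, On a new type of bifurcation of multidimensional dynamical systems, *Soviet Math. Dokl.* 10 (1969), 1368–1371.

[15] S. Smale, Stability and isotopy in discrete dynamical systems, in *Dynamical Systems* (Salvador, 1971), Academic Press, 1973.

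[16] F. W. Wilson, On the minimal sets of non-singular vector fields, *Ann. of Math.* 84 (1966), 529–536.

**AMS Subject Classification:** 34C23, 37D15, 37D20, 57K10.
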